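\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RHHom}{\operatorname{R}\mathcal{H}om}
\newcommand{\RG}{\operatorname{R\Gamma}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Gm}{\mathbb{G}_m}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

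\title[Derived cancellation]{Derived cancellation for projective spaces and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero, and let $A$ and $B$ be finite-dimensional $k$-algebras of finite global dimension. Let $H$ be the Beilinson algebra of a projective space or, more generally, the endomorphism algebra of an equivariant tilting bundle on a flag variety. We prove that if $A\otimes H$ and $B\otimes H$ are derived equivalent, then so are $A$ and $B$. In particular the Kronecker algebra can be cancelled. This follows from a refinement theorem: two flag factors of a derived category either agree, or split off simultaneously. The main step compares torus weights on high powers of the Serre functor.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

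The cancellation problem asks whether a factor can be removed from both sides of an isomorphism of products. For complete varieties it was studied by Fujita \cite{Fuj}, whose results show that a projective space can be removed. An elliptic curve cannot, by an example of Shioda \cite{Shi}. Bell and Zhang \cite{BZ} considered the cancellation of polynomial rings from noncommutative algebras. Lu, Wu and Zhang \cite{LWZ} went on to replace isomorphism by Morita equivalence and by derived equivalence. For finite-dimensional algebras the derived problem reads as follows.

\smallskip
\emph{If $A\otimes H$ and $B\otimes H$ are derived equivalent, are $A$ and $B$ derived equivalent?}
\smallskip

When $H$ is a polynomial ring, its variables lie in the centre, which is a derived invariant, and this is what makes cancellation possible. The projective analogue of a polynomial ring is the Beilinson algebra of $\mathbb{P}^n$ \cite{Bei}, whose centre is $k$. Nor can a tensor factor be read off from the quiver: the algebras $kA_2\otimes kA_2$ and $kD_4$ are derived equivalent (cf. \cite{Lad}). Bondal and Orlov \cite{BO} recover the points of $\mathbb{P}^n$ as objects fixed by the Serre functor up to shift. But the Serre functor of $A\otimes H$ involves that of $A$, on which we make no assumption, and it need not fix any such object. As far as we know, the question has not been answered even for the Kronecker algebra, which is the case of $\mathbb{P}^1$.

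We answer it for the algebra $H_X$ of an equivariant tilting bundle on a flag variety $X$, in characteristic zero and for $A$ and $B$ of finite global dimension (Corollary~\ref{cancel}). This covers projective spaces, Grassmannians, quadrics and their products. More precisely, suppose that $A$ and $B$ are connected and that $A\otimes H_X$ and $B\otimes H_Y$ are derived equivalent. We show that either $X\simeq Y$ and $A$ is derived equivalent to $B$, or there is a dg algebra $C$ with
$$\Dd^bA\simeq\per(C\otimes H_Y)\qquad\text{and}\qquad\Dd^bB\simeq\per(C\otimes H_X)$$
(Theorem~\ref{main}). We do not settle the question for arbitrary $H$. Our method needs a large semisimple group of symmetries, and it says nothing about $H=kA_2$, for instance.

The starting point is the derived invariance of the group $\Out^0$, due to Huisgen-Zimmermann and Saor\'in \cite{HS} and to Rouquier \cite{Rou}. It allows us to assume that the automorphism groups of $X$ and $Y$ either correspond to each other or commute. In the first case we show that the equivalence respects supports (Proposition~\ref{supports}). A torus acting on $X$ acts trivially on $A$. So for an object $E$ supported at a fixed point, the weights on the morphisms from $E$ to its iterates under the Serre functor stay in an interval of bounded length, however complicated $A$ is. If the image of $E$ had larger support, these weights would spread out. The estimate behind this is the local cohomology computation of Teleman \cite{Tel} and Halpern-Leistner \cite{HL}. In the second case we apply the same result to the twist by a line bundle on $X$, and deduce that the two factors split off together.

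\subsection*{Plan of the paper}
Section 1 fixes the geometric setting and contains the two statements on weights that we need. In Section 2 we separate the two cases and lift equivalences to graded categories. The cases are treated in Sections 3 and 4. Section 5 contains the refinement theorem and its consequences.

\subsection*{Notations}
The field $k$ is algebraically closed of characteristic zero, and $\otimes$ without a subscript between algebras is taken over $k$. The letters $A$ and $B$ denote finite-dimensional $k$-algebras of finite global dimension. Modules are right modules. We write $\Dd^bA$ for the bounded derived category, $\nu_A$ for its Serre functor and $Z(A)$ for the centre. The algebra $A$ is \emph{connected} if $Z(A)$ is local. An equivalence is \emph{standard} if it is the derived tensor product with a two-sided tilting complex. Derived equivalent algebras admit a standard equivalence \cite{Ric2}. We write $\thick(E)$ for the thick subcategory generated by $E$, and $\per C$ for the perfect derived category of a dg algebra $C$. The weights of a complex of representations of a torus are those of its cohomology. Points of varieties are closed points.

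\section{Flag varieties and weights}

\subsection{Modules over a flag variety}

\begin{dfn}
By a \emph{flag variety} we mean a rational homogeneous projective variety $X$ whose connected automorphism group $G_X$ is simple, together with a tilting bundle $\Tt_X$ that is equivariant for the simply connected cover $\widetilde G_X$. We put $H_X=\End(\Tt_X)$.
\end{dfn}

Projective spaces, Grassmannians and quadrics of dimension at least $3$ are examples \cite{Bei}, \cite{Kap}. The algebra $H_X$ has finite global dimension.

Let $\Dd_A(X)$ be the bounded derived category of coherent $A\otimes\Oo_X$-modules. The tilting object $A\boxtimes\Tt_X$ identifies it with $\Dd^b(A\otimes H_X)$, and we use this identification freely. Under it, twisting by the automorphism of $H_X$ attached to $g\in\widetilde G_X$ is translation by $g$. The Serre functor of $\Dd_A(X)$ is
$$\mathbb{S}=\nu_A(?)\otimes\omega_X[\dim X].$$

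For $E\in\Dd_A(X)$ and $x\in X$, let $E_x\in\Dd^bA$ be the derived fibre. The support of $E$ is the closed set of points with $E_x\neq0$. The complex of sheaves $\RHHom_A(E,F)$ is perfect, with fibres $\RHom_A(E_x,F_x)$. Since $\RHom(E,A\boxtimes\Oo_x)=\RHom_A(E_x,A)$, we have
\begin{equation}\label{eqsupp}
x\in\supp E\iff\RHom(E,A\boxtimes\Oo_x)\neq0.
\end{equation}
For an open subset $U$, the quotient of $\Dd_A(X)$ by the objects supported outside $U$ is $\Dd_A(U)$. The functor $M\mapsto M\boxtimes\Oo_X$ is fully faithful, with right adjoint $\RG$. We denote its essential image by $\Dd^bA\boxtimes\Oo_X$.

Suppose that a torus $S$ acts on $A$ by algebra automorphisms, and on $(X,\Tt_X)$ through a homomorphism to $\widetilde G_X$. Then all of the above has an equivariant version. The equivariant category $\Dd_A^S(X)$ is the bounded derived category of graded $A\otimes H_X$-modules.

We use the following standard facts. A maximal torus $S$ of $\widetilde G_X$ has finitely many fixed points, and the weights of $\omega_X$ at these points are pairwise distinct. Each fixed point $x$ has an $S$-stable open neighbourhood $U_x\simeq\mathbb{A}^d$, a translate of the big cell, with $S$-homogeneous coordinates. Some regular cocharacter of $S$ gives all these coordinates positive weight.

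\subsection{Weights of global sections}

Let $\Gm$ act on a flag variety $Y$ with finitely many fixed points. For a fixed point $y$, let $c_y$ be the sum of the positive weights of the tangent space $T_yY$. There is exactly one fixed point $y_0$ with $c_{y_0}=0$. The next lemma is a special case of the computations in \cite{Tel} and \cite{HL}.

\begin{lem}\label{weights}
Let $\Gg$ be a bounded equivariant complex of coherent sheaves on $Y$. For a fixed point $y$, let $m_y$ be the sum of $c_y$ and the lowest weight of $\Gg_y$, with $m_y=\infty$ if $\Gg_y=0$.
\begin{enumerate}
\item If the minimum of the $m_y$ is finite and attained at a single point, then it is the lowest weight of $\RG(Y,\Gg)$.
\item If no $\Gg_y$ has a non zero weight, then restriction maps the part of weight $0$ of $\RG(Y,\Gg)$ isomorphically onto $\Gg_{y_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C_y$ be the Bia{\l}ynicki-Birula cell whose tangent space at $y$ is the negative part of $T_yY$. Its coordinate ring is a polynomial ring on generators of positive weight. Its normal bundle $N$ has positive weights at $y$, with sum $c_y$. The cells are the successive differences of a chain of closed subsets of $Y$ \cite{BB}. Hence $\RG(Y,\Gg)$ is a finite iterated extension of the local cohomology complexes $\RG_{C_y}(\Gg)$. The filtration of $\RG_{C_y}(\Gg)$ by order of pole is exhaustive, and up to shift its subquotients are
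$$\RG(C_y,\ \Gg|_{C_y}\otimes\det N\otimes\operatorname{Sym}^rN),\qquad r\geq0.$$
Take a minimal graded free resolution of $\Gg|_{C_y}$. It shows that these complexes vanish if $\Gg_y=0$. Otherwise the one with $r=0$ has lowest weight $m_y$, and in this weight it maps isomorphically to the corresponding part of $\Gg_y\otimes\det N_y$. Those with $r>0$ have only larger weights. So $\RG_{C_y}(\Gg)$ has lowest weight $m_y$.

In (1), only one cell contributes to the minimal weight. In (2), only the open cell $C_{y_0}$ contributes to weight $0$, and its contribution is $\Gg_{y_0}$.
\end{proof}

\begin{lem}\label{pullback}
Let $S$ be a torus mapping onto a maximal torus of $\widetilde G_Y$ and acting trivially on $B$. Let $F\in\Dd^S_B(Y)$ be such that $F_y$ has no non zero weight, for every fixed point $y$. Then the underlying object of $F$ lies in $\Dd^bB\boxtimes\Oo_Y$.
\end{lem}

\begin{proof}
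Let $M$ be the part of $\RG(F)$ of $S$-weight $0$, and consider the canonical morphism $u:M\boxtimes\Oo_Y\to F$. Given a fixed point $y$, choose a regular cocharacter $\lambda$ for which $y=y_0$. By Lemma~\ref{weights}(2), the part of $\RG(F)$ of $\lambda$-weight $0$ maps isomorphically onto $F_y$. This map is $S$-equivariant, so that part is $M$, and $u$ is invertible at $y$. The support of the cone of $u$ is thus closed, $S$-stable and without fixed points. It is therefore empty.
\end{proof}

\section{Outer automorphisms}

In Sections 2 to 4 the algebras $A$ and $B$ are connected, and $X$ and $Y$ are flag varieties. We put $R=A\otimes H_X$ and $R'=B\otimes H_Y$.

\subsection{The two cases}

We write $\Out^0(R)$ for the identity component of the algebraic group of outer automorphisms of $R$. Its Lie algebra is $\HH^1(R)$.

\begin{thm}[Huisgen-Zimmermann--Saor\'in \cite{HS}, Rouquier \cite{Rou}]\label{out}
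Let $\Phi:\Dd^bR\to\Dd^bR'$ be the standard equivalence given by a two-sided tilting complex $K$. There is an isomorphism of algebraic groups $\sigma_\Phi:\Out^0(R)\to\Out^0(R')$ such that, for each $\alpha$, twisting the two actions on $K$ by $\alpha$ and $\sigma_\Phi(\alpha)$ does not change the isomorphism class of $K$.
\end{thm}

In particular $\Phi$ intertwines the twists by $\alpha$ and by $\sigma_\Phi(\alpha)$. These properties determine $\sigma_\Phi$, which is therefore compatible with composition.

The centre of $\widetilde G_X$ acts on $H_X$ by inner automorphisms, and a non trivial element of $G_X$ moves supports. So $G_X$ embeds into $\Out^0(H_X)$ and into $\Out^0(R)$. We denote by $O_A$ the image of $\Out^0(A)$ in $\Out^0(R)$, and we define $O_B\subset\Out^0(R')$ in the same way.

\begin{lem}\label{levi}
Let $\mathfrak{s}_A$ be a Levi subalgebra of $\HH^1(A)$ and $\mathfrak{g}_X$ the Lie algebra of $G_X$. Then $\mathfrak{s}_A\oplus\mathfrak{g}_X$ is a Levi subalgebra of $\HH^1(R)$.
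\end{lem}

\begin{proof}
The algebra $H_X$ has the same Hochschild cohomology as $X$ \cite{BH}. So $Z(H_X)=k$, and $\HH^1(H_X)\simeq H^0(X,T_X)\oplus H^1(X,\Oo_X)$ has the dimension of its subalgebra $\mathfrak{g}_X$. Thus $\HH^1(H_X)=\mathfrak{g}_X$, and the K\"unneth formula gives
$$\HH^1(R)=\HH^1(A)\oplus(Z(A)\otimes\mathfrak{g}_X).$$
In characteristic zero, derivations preserve the radical $\mathfrak{r}$ of $Z(A)$. Hence $\mathfrak{r}\otimes\mathfrak{g}_X$ is a nilpotent ideal. The quotient by it is the product of Lie algebras $\HH^1(A)\times\mathfrak{g}_X$.
\end{proof}

\begin{prop}\label{cases}
If $R$ and $R'$ are derived equivalent, there is a standard equivalence $\Phi:\Dd_A(X)\to\Dd_B(Y)$ that satisfies one of the following conditions:
\begin{itemize}
\item[(I)] $\sigma_\Phi(G_X)=G_Y$;
\item[(II)] $\sigma_\Phi(G_X)\subset O_B$ and $\sigma_\Phi^{-1}(G_Y)\subset O_A$.
\end{itemize}
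\end{prop}

\begin{proof}
Start from any standard equivalence. By Malcev's theorem, the Levi subalgebras of $\HH^1(R')$ are conjugate under $\Out^0(R')$. After composing with a twist, we may therefore assume that the differential of $\sigma_\Phi$ maps $\mathfrak{s}_A\oplus\mathfrak{g}_X$ onto $\mathfrak{s}_B\oplus\mathfrak{g}_Y$. It matches their simple ideals. Either $\mathfrak{g}_X$ corresponds to $\mathfrak{g}_Y$, or $\mathfrak{g}_X$ corresponds to an ideal of $\mathfrak{s}_B$ and $\mathfrak{g}_Y$ to an ideal of $\mathfrak{s}_A$. Connected subgroups are determined by their Lie algebras, and the assertion follows.
\end{proof}

\subsection{Graded lifts}

The following is a form of Rouquier's transfer of gradings \cite{Rou}.

\begin{lem}\label{lift}
Let $\Phi$ be a standard equivalence. Let a torus $S$ act on $R$ and on $R'$ by algebra automorphisms whose outer classes correspond under $\sigma_\Phi$. After replacing $S$ by a finite cover, $\Phi$ lifts to an equivalence of graded derived categories that commutes with the twists by characters.
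\end{lem}

\begin{proof}
Represent $K$ by a minimal bounded complex of projective bimodules. Its twist by $s\in S$ is again minimal, and so it is isomorphic to $K$ as a complex. Consider the pairs $(s,u)$, where $u$ is a linear automorphism of the complex $K$ that is $s$-semilinear for both actions. They form a linear algebraic group which maps onto $S$. This group contains a torus mapping onto $S$ with finite kernel, and that torus makes $K$ a complex of graded bimodules. The unit and counit of the graded adjunction defined by $K$ are invertible, because they are so after forgetting the gradings.
\end{proof}

\section{Equivalences that match the two groups}

Our goal here is the following statement.

\begin{thm}\label{caseI}
If some standard equivalence $\Phi:\Dd_A(X)\to\Dd_B(Y)$ satisfies \emph{(I)}, then $X\simeq Y$, and $A$ and $B$ are derived equivalent.
\end{thm}

\subsection{Supports}

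\begin{prop}\label{supports}
Suppose that $\Phi$ satisfies \emph{(I)}. There is an isomorphism $f:X\to Y$, equivariant with respect to $\sigma_\Phi$, such that $\supp\Phi E=f(\supp E)$ for all $E\in\Dd_A(X)$.
\end{prop}

\begin{proof}
Fix $x\in X$ and put $E=A\boxtimes\Oo_x$ and $F=\Phi E$. Choose a maximal torus of $G_X$ that fixes $x$. Take a cocharacter of this torus, general enough that the corresponding action of $\Gm$ on $Y$ has finitely many fixed points and that the weights $e_y$ of $\omega_Y$ at these points are distinct. Let $\Gm$ act trivially on $A$ and $B$. After multiplying the cocharacter by a positive integer, it lifts to $\widetilde G_X$ and $\widetilde G_Y$, and Lemma~\ref{lift} applies. Then $E$ and $F$ are graded. An equivalence commutes with Serre functors, so for each $j\geq0$ we have an isomorphism of graded complexes
$$V_j:=\RHom(E,\mathbb{S}^jE)\simeq\RHom(F,\mathbb{S}^jF).$$

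\textit{Step 1: The weights of $V_j$ lie in an interval whose length does not depend on $j$.}\smallskip\\
Up to shift, we have
$$V_j\simeq\nu_A^jA\otimes\RHom_X(\Oo_x,\Oo_x)\otimes(\omega_X)_x^{\otimes j}.$$
The first factor has weight $0$, the second does not depend on $j$, and the third is one-dimensional.\medskip

\textit{Step 2: If $F_y\neq0$, then $\RHom_B(F_y,\nu_B^jF_y)\neq0$ for all $j$.}\smallskip\\
We forget the gradings. The object $\nu_A^jA$ generates $\Dd^bA$, so $E\in\thick(\mathbb{S}^jE)$. Applying $\Phi$ and taking the fibre at $y$, we get $F_y\in\thick(\nu_B^jF_y)$. If the complex in question vanished, then so would $\RHom_B(F_y,F_y)$.\medskip

\textit{Step 3: The support of $F$ is a single point.}\smallskip\\
Up to shift, $V_j$ is $\RG(Y,\Gg_j)$, where
$$\Gg_j=\RHHom_B(F,\nu_B^jF)\otimes\omega_Y^{\otimes j}.$$
Let $y$ be a fixed point. By Step 2, the fibre $(\Gg_j)_y$ is non zero exactly when $y\in\supp F$. The grading of $B$ is trivial, so $\nu_B$ does not change weights. Hence the weights of $(\Gg_j)_y$ lie within distance $c$ of $je_y$, for a constant $c$ independent of $j$ and $y$.

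Let $y_-$ and $y_+$ be the fixed points of $\supp F$ at which $e_y$ is smallest and largest. For large $j$, Lemma~\ref{weights}(1) shows that the lowest weight of $V_j$ differs from $je_{y_-}$ by a bounded amount. Applied to the inverse action, it shows that the highest weight differs from $je_{y_+}$ by a bounded amount. Step 1 now forces $y_-=y_+$. So the closed invariant set $\supp F$ contains only one fixed point. The closure of an orbit of positive dimension contains two, and therefore $\supp F$ is a point. We call it $f(x)$.\medskip

\textit{Step 4: Conclusion.}\smallskip\\
By \eqref{eqsupp}, if $x$ lies in the support of an object $E'$, then $f(x)$ lies in that of $\Phi E'$. The same holds for $\Phi^{-1}$ and a map $f':Y\to X$. Taking $E'=A\boxtimes\Oo_x$ gives $f'f=\mathrm{id}$, and likewise $ff'=\mathrm{id}$. Hence $\supp\Phi E'=f(\supp E')$ for all $E'$. Since $\Phi$ intertwines the twists, $f$ is equivariant. It is thus the isomorphism of homogeneous spaces induced by $\sigma_\Phi$.
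\end{proof}

\subsection{Polynomial rings}

The next lemma is an instance of the derived cancellation of polynomial rings studied in \cite{LWZ}. We prove it in the form that we need.

\begin{lem}\label{affine}
Let $P$ be a tilting complex over $B[y]=B[y_1,\dots,y_d]$ whose endomorphism algebra is $A[x]=A[x_1,\dots,x_d]$. Then $P_0=P\otimes_{k[y]}k$ is a tilting complex over $B$, and the composition
$$A\longrightarrow A[x]=\End(P)\longrightarrow\End(P_0)$$
is an isomorphism.
\end{lem}

\begin{proof}
The action of the centre on $P$ gives an isomorphism $Z(B)[y]\to Z(A)[x]$ \cite{Ric1}, \cite{Ric2}. Let $y_i'$ be the image of $y_i$. Modulo the nilradicals we obtain an isomorphism $k[y]\to k[x]$. So the $Z(A)$-algebra endomorphism of $Z(A)[x]$ that sends $x_i$ to $y_i'$ is bijective modulo the radical of $Z(A)$. It is therefore surjective, and hence bijective because the ring is noetherian. Tensoring with $A$ over $Z(A)$, we find that $\End(P)=A\otimes k[y]$ as a $k[y]$-algebra.

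The complex of morphisms from $P$ to $P$ is thus a bounded complex of free $k[y]$-modules, whose cohomology is $A\otimes k[y]$ placed in degree $0$. Its reduction modulo the $y_i$ is the complex of morphisms from $P_0$ to $P_0$. So the latter has cohomology $A$, placed in degree $0$. Finally $B[y]\in\thick(P)$ implies $B\in\thick(P_0)$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{caseI}}
Let $f$ be as in Proposition~\ref{supports}, and let $U\subset X$ be an open subset isomorphic to $\mathbb{A}^d$. Then $\Phi$ induces an equivalence $\Dd_A(U)\to\Dd_B(f(U))$. These are the perfect derived categories of $A[x]$ and $B[y]$. The image of $A[x]$ is a tilting complex as in Lemma~\ref{affine}. So $A$ is the endomorphism algebra of a tilting complex over $B$, and we conclude by Rickard's theorem \cite{Ric1}.\qed

\section{Equivalences under which the two groups commute}

We now turn to the second case.

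\begin{thm}\label{caseII}
If some standard equivalence $\Phi:\Dd_A(X)\to\Dd_B(Y)$ satisfies \emph{(II)}, then there are a dg algebra $C$ and triangle equivalences $\Dd^bA\simeq\per(C\otimes H_Y)$ and $\Dd^bB\simeq\per(C\otimes H_X)$.
\end{thm}

For the rest of the section we fix such a $\Phi$, and we put
$$\Ee=\Phi^{-1}(\Dd^bB\boxtimes\Oo_Y)\subset\Dd_A(X).$$
This subcategory is generated by one object and its inclusion has a right adjoint. It is stable under $G_X$, because the twists by elements of $O_B$ preserve $\Dd^bB\boxtimes\Oo_Y$.

\subsection{Stability under tensor products}

\begin{prop}\label{ideal}
The subcategory $\Ee$ is stable under tensoring with bounded complexes of coherent sheaves on $X$.
\end{prop}

\begin{proof}
Let $L$ be a very ample line bundle on $X$, and put
$$\Theta=\Phi\circ(?\otimes L)\circ\Phi^{-1}.$$
The non negative powers of $L$ generate the bounded derived category of $X$. So it is enough to show that $\Theta(B\boxtimes\Oo_Y)$ lies in $\Dd^bB\boxtimes\Oo_Y$.\medskip

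\textit{Step 1: The functor $\Theta$ preserves supports in $Y$.}\smallskip\\
The functor $?\otimes L$ is the standard equivalence given by the tensor product of $A$ with a two-sided tilting complex over $H_X$. The automorphism of $\Out^0(R)$ attached to it is therefore the identity on $O_A$. By (II), $\sigma_\Theta$ is the identity on $G_Y$. Proposition~\ref{supports} applies to $\Theta$ and yields an automorphism of $Y$ that commutes with $G_Y$. Each point of $Y$ is the only fixed point of its stabilizer, so this automorphism is the identity.\medskip

\textit{Step 2: The functor $\Theta$ has a graded lift.}\smallskip\\
Take a maximal torus of $\widetilde G_Y$. By (II), the corresponding torus of $\Out^0(R)$ lies in $O_A$. So a finite cover $S$ of our torus acts on $A$ by automorphisms representing the correct outer classes. We let $S$ act trivially on $X$, $\Tt_X$, $L$ and $B$. After passing to a further cover, Lemma~\ref{lift} lifts $\Phi$ to an equivalence $\Dd^S_A(X)\to\Dd^S_B(Y)$. This lifts $\Theta$ to $\Dd^S_B(Y)$.\medskip

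\textit{Step 3: For each fixed point $y$ there is a character $\chi_y$ of $S$ such that, for all $j\geq0$, the fibre at $y$ of $\Theta^j(B\boxtimes\Oo_Y)$ has only the weight $j\chi_y$.}\smallskip\\
Write $U_y=\operatorname{Spec}k[z]$, with homogeneous coordinates. By Step 1, $\Theta$ induces an autoequivalence $\overline\Theta$ of the graded perfect derived category of $B[z]$. The object $P=\overline\Theta(B[z])$ is a tilting complex, and its graded endomorphism algebra is $B[z]$. By Lemma~\ref{affine}, the endomorphism algebra of its fibre $P_y$ is $B$, placed in weight $0$. As the grading of $B$ is trivial, $P_y$ is the direct sum of its weight components. There are no morphisms between distinct components, and $B$ is connected. So $P_y$ has a single weight $\chi_y$.

Now let $F$ be a graded perfect complex over $B[z]$ whose fibre has only the weight $\psi$. Some cocharacter is positive on all the coordinates, so $F$ has a minimal graded projective resolution. Its terms are generated in weight $\psi$. Thus $F$ lies in the thick subcategory generated by the twist of $B[z]$ by $\psi$, and the fibre of $\overline\Theta F$ has only the weight $\psi+\chi_y$. The claim follows by induction on $j$.\medskip

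\textit{Step 4: The characters $\chi_y$ vanish.}\smallskip\\
A basis of $H^0(X,L)$, with $N$ elements, gives an exact Koszul complex
$$0\to\Oo_X\to L^{\oplus N}\to\cdots\to L^{\otimes N}\to0,$$
on which $S$ acts trivially. Tensor it with $\Phi^{-1}(B\boxtimes\Oo_Y)$ and apply $\Phi$. We find that $B\boxtimes\Oo_Y$ lies in the triangulated subcategory of $\Dd^S_B(Y)$ generated by the objects $\Theta^j(B\boxtimes\Oo_Y)$ with $1\leq j\leq N$. Comparing the weights of the fibres at $y$ gives $j\chi_y=0$ for some $j\geq1$. So $\chi_y=0$.

Lemma~\ref{pullback} now applies to $\Theta(B\boxtimes\Oo_Y)$ and finishes the proof.
\end{proof}

\subsection{Constant subcategories}

In the language of Kuznetsov \cite{Kuz}, the subcategory $\Ee$ is linear over $X$. We use the homogeneity of $X$ to see that it is constant.

\begin{lem}\label{constant}
There is an object $M\in\Dd^bA$ such that
$$\Ee=\thick(M\boxtimes\Tt_X)\qquad\text{and}\qquad\Ee\cap(\Dd^bA\boxtimes\Oo_X)=\thick(M\boxtimes\Oo_X).$$
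\end{lem}

\begin{proof}
We first show that $\RG(E)\boxtimes\Oo_X\in\Ee$ for all $E\in\Ee$. Let $F$ belong to the right orthogonal $\Ee^\perp$. By Proposition~\ref{ideal}, no twist of $\RHHom_A(E,F)$ by a line bundle has any cohomology. So this complex is zero, and $\RHom_A(E_x,F_x)=0$ for all $x$. The subcategory $\Ee^\perp$ is stable under $G_X$. Replacing $F$ by its translates, we get
$$\RHom_A(E_x,F_{x'})=0\qquad\text{for all }x,x'\in X.$$
Hence $\RHHom_A(E,F_{x'}\boxtimes\omega_X)=0$, and Serre duality on $X$ gives
$$\RHom_A(\RG(E),F_{x'})\simeq\RHom(E,F_{x'}\boxtimes\omega_X[\dim X])=0.$$
So all the fibres of $\RHHom_A(\RG(E)\boxtimes\Oo_X,F)$ vanish. This shows that $\RG(E)\boxtimes\Oo_X$ lies in ${}^\perp(\Ee^\perp)=\Ee$.

Let $E_0$ be a generator of $\Ee$, and put $M=\RG(E_0\otimes\Tt_X^\vee)$. By the above and Proposition~\ref{ideal}, both $M\boxtimes\Oo_X$ and $M\boxtimes\Tt_X$ lie in $\Ee$. View $E_0$ as a complex of $A\otimes H_X$-modules. Its restriction to $A$ is $M$. Since $H_X$ has a finite projective bimodule resolution, $E_0$ lies in $\thick(M\otimes H_X)$, that is, in $\thick(M\boxtimes\Tt_X)$. This proves the first equality. If $M'\boxtimes\Oo_X$ lies in $\thick(M\boxtimes\Tt_X)$, then applying $\RG$ shows that $M'\in\thick(M)$. This proves the second.
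\end{proof}

\subsubsection*{Proof of Theorem~\ref{caseII}}
Condition (II) is symmetric, so Lemma~\ref{constant} also applies to $\Phi^{-1}$ and to the subcategory $\Ff=\Phi(\Dd^bA\boxtimes\Oo_X)$. We obtain an object $N\in\Dd^bB$ with
$$\Ff=\thick(N\boxtimes\Tt_Y)\qquad\text{and}\qquad\Ff\cap(\Dd^bB\boxtimes\Oo_Y)=\thick(N\boxtimes\Oo_Y).$$
By the definitions of $\Ee$ and $\Ff$, the functor $\Phi$ maps $\Ee\cap(\Dd^bA\boxtimes\Oo_X)$ onto $\Ff\cap(\Dd^bB\boxtimes\Oo_Y)$. Replacing $N$ by another generator of $\thick(N)$, we may assume that $\Phi(M\boxtimes\Oo_X)\simeq N\boxtimes\Oo_Y$.

Let $C=\RHom_A(M,M)$. As $\Phi$ is standard, this dg algebra is quasi-isomorphic to $\RHom_B(N,N)$. The derived endomorphism algebras of $M\boxtimes\Tt_X$ and $N\boxtimes\Tt_Y$ are then $C\otimes H_X$ and $C\otimes H_Y$. The thick subcategory generated by an object is the perfect derived category of its derived endomorphism algebra \cite{Kel}. Therefore
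$$\Dd^bB\simeq\Ee\simeq\per(C\otimes H_X)\qquad\text{and}\qquad\Dd^bA\simeq\Ff\simeq\per(C\otimes H_Y).$$
\qed

\section{Cancellation}

\subsection{The refinement theorem}

Proposition~\ref{cases} and Theorems~\ref{caseI} and \ref{caseII} together prove our main result.

\begin{thm}\label{main}
Let $A$ and $B$ be connected finite-dimensional algebras of finite global dimension, and let $X$ and $Y$ be flag varieties. Suppose that $A\otimes H_X$ and $B\otimes H_Y$ are derived equivalent. Then at least one of the following holds:
\begin{enumerate}
\item $X\simeq Y$, and $A$ is derived equivalent to $B$;
\item there is a dg algebra $C$ such that $\Dd^bA\simeq\per(C\otimes H_Y)$ and $\Dd^bB\simeq\per(C\otimes H_X)$.
\end{enumerate}
\end{thm}

The second possibility cannot be left out, as one sees by taking $A=H_Y$ and $B=H_X$.

\begin{cor}\label{cancel}
Let $A$ and $B$ be finite-dimensional algebras of finite global dimension, and let $H=H_{X_1}\otimes\cdots\otimes H_{X_r}$ for flag varieties $X_i$. If $A\otimes H$ and $B\otimes H$ are derived equivalent, then so are $A$ and $B$.
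\end{cor}

\begin{proof}
By induction we may assume that $H=H_X$. Since $Z(H)=k$, the blocks of $A\otimes H$ are the tensor products of $H$ with the blocks of $A$. A derived equivalence matches blocks, so we may assume that $A$ and $B$ are connected. Apply Theorem~\ref{main} with $Y=X$. In the second case, both $\Dd^bA$ and $\Dd^bB$ are equivalent to $\per(C\otimes H_X)$.
\end{proof}

\subsection{Uniqueness of the flag factors}

\begin{cor}\label{unique}
Let $A$ and $B$ be connected of finite global dimension, with $\Out^0(A)$ and $\Out^0(B)$ solvable. Suppose that
$$A\otimes H_{X_1}\otimes\cdots\otimes H_{X_r}\qquad\text{and}\qquad B\otimes H_{Y_1}\otimes\cdots\otimes H_{Y_s}$$
are derived equivalent. Then $r=s$, the varieties $X_i$ and $Y_i$ are isomorphic after reordering, and $A$ is derived equivalent to $B$.
\end{cor}

\begin{proof}
Repeated use of Lemma~\ref{levi} shows that the first Hochschild cohomologies of the two algebras have Levi subalgebras $\bigoplus\mathfrak{g}_{X_i}$ and $\bigoplus\mathfrak{g}_{Y_j}$. So $r=s$. Suppose that $r>0$. As in Proposition~\ref{cases}, some standard equivalence carries $G_{X_r}$ onto one of the groups $G_{Y_j}$. Theorem~\ref{caseI} shows that $X_r\simeq Y_j$ and removes these two factors. We conclude by induction on $r$.
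\end{proof}

\subsection{Example}
For $X=\mathbb{P}^1$ and $\Tt_X=\Oo\oplus\Oo(1)$, the algebra $H_X$ is the Kronecker algebra. The modules over $A\otimes H_X$ are the pairs of parallel morphisms of $A$-modules. Corollary~\ref{cancel} says that if
$$\begin{pmatrix}A&A\oplus A\\0&A\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}B&B\oplus B\\0&B\end{pmatrix}$$
are derived equivalent and of finite global dimension, then $A$ and $B$ are derived equivalent.

The hypothesis of Corollary~\ref{unique} holds for a basic algebra whose quiver has no parallel arrows. Indeed, the automorphisms that fix the vertices then act on the space of arrows through a torus, and the kernel of this action is unipotent. This includes the incidence algebras of finite connected posets.

\end{document}
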